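\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp anisotropic Rellich inequalities]{On the sharp Rellich inequality for anisotropic operators of arbitrary order on convex planar domains via fractional integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Rellich inequalities on convex domains for homogeneous elliptic operators of order $2m$ with real constant coefficients, the weight being a power of the associated Finsler distance to the boundary. In the plane, we prove that the one-dimensional constant $((2m-1)!!)^2/4^m$ is admissible for every such operator and every convex domain. In fact we obtain a stronger inequality, with a weight defined by the supporting half-planes, whose constant is optimal on each domain. The same results hold in all dimensions if the symbol is a sum of squares of products of linear forms. We also show that, for general symbols, the stronger inequality fails in high dimension. The main tool is a sharp one-dimensional Hardy inequality with several poles, which we derive from a monotonicity formula for Riemann--Liouville integrals.
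\end{abstract}
\maketitle

\section{Introduction}

We are concerned with Rellich inequalities for the operator $H(-i\nabla)$ on a convex domain $\Omega\subsetneq\mathbb R^N$, $N\geq2$, where $H$ is a real homogeneous polynomial of degree $2m$, positive away from the origin. The quadratic form of this operator is
$$
Q_H(u)=\int_{\mathbb R^N}H(\xi)|\hat u(\xi)|^2d\xi,\qquad u\in C^\infty_c(\Omega).
$$
For $N=m=2$, it is the bending energy of a homogeneous anisotropic clamped plate. The operator determines a norm $F^*$ and a {\it Finsler distance} $d_H$ to the boundary, namely
\begin{equation}\label{finsler}
F(\xi)=H(\xi)^{\frac1{2m}},\qquad F^*(z)=\max_{\xi\neq0}\frac{z\cdot\xi}{F(\xi)},\qquad d_H(x)=\min_{y\in\partial\Omega}F^*(x-y).
\end{equation}
This metric is known to govern the short time behavior of the heat kernel under suitable convexity assumptions on $H$, see \cite{barbatis,evgrafov}.

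A basic question is whether, once distances are measured in this way, the inequality
\begin{equation}\label{problem}
Q_H(u)\geq A_m\int_\Omega\frac{|u|^2}{d_H^{2m}}\,dx,\qquad A_m=\frac{1^2\cdot3^2\cdots(2m-1)^2}{4^m},
\end{equation}
holds for all $u\in C_c^\infty(\Omega)$, regardless of the operator and of the convex domain.

The number $A_m$ is the best constant on the half-line, a result which goes back to Hardy, Rellich and M. Birman, see \cite{birman,gesztesy}. For $m=1$, a linear change of variables turns \eqref{problem} into the Hardy inequality for the Laplacian on convex domains, see \cite{marcus,matskewich}. For $m\geq2$ no such reduction is possible. M. Owen \cite{owen} proved \eqref{problem} for the polyharmonic operator by averaging the one-dimensional inequality over all directions, extending a method of E.B. Davies \cite{davies}. Remainder terms were obtained in \cite{barbatis_tertikas}, and the monograph \cite{balinsky} contains many further references.

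General symbols were considered by G. Barbatis and M. Paschalis \cite{barbatis_paschalis}, whose work is the closest to ours. They proved \eqref{problem} for half-spaces. For other convex domains they obtained the inequality with a constant which depends on $H$ and is in general smaller than $A_m$. As far as we know, the validity of \eqref{problem} has remained open even for the plate symbols
\begin{equation}\label{plate}
H(\xi)=\xi_1^4+2\sigma\xi_1^2\xi_2^2+\xi_2^4,\qquad\sigma>-1.
\end{equation}
Averaging over directions gives \eqref{problem} when $H$ is a sum of $2m$-th powers of linear forms. However, such a symbol is convex, and \eqref{plate} is not if $\sigma<0$ or $\sigma>3$.

Here we solve the problem in the plane: {\it if $N=2$, then \eqref{problem} holds for all $m$, all $H$ and all convex domains.} What we actually prove is the inequality
\begin{equation}\label{strong}
Q_H(u)\geq A_m\int_\Omega V_H|u|^2dx,\qquad V_H(x)=\sup_\ell\frac{H(\nabla\ell)}{\ell(x)^{2m}},
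\end{equation}
where $\ell$ ranges over the non-constant affine functions which are positive on $\Omega$, see Theorem \ref{main}. One always has $V_H\geq d_H^{-2m}$, with equality if $F$ is convex. The constant in \eqref{strong} is optimal on every convex domain, and that in \eqref{problem} is optimal on every bounded convex domain of class $C^1$, see Theorem \ref{sharp}. Moreover, the infimum of $V_H$ gives the first Dirichlet eigenvalue up to factors depending only on $m$, however degenerate the symbol may be, see Corollary \ref{eigen}.

If $N\geq3$, we prove \eqref{problem} and \eqref{strong} whenever $H$ is a sum of squares of products of linear forms. This class includes, for instance, all fourth order elliptic symbols with cubic symmetry. Some restriction on $H$ is needed for \eqref{strong}: we show that for $m=2$ it does not hold for all symbols with any positive constant independent of $N$, see Theorem \ref{counter}. We do not decide whether the weaker inequality \eqref{problem} holds for every symbol when $N\geq3$.

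As in \cite{davies,owen}, we work along lines, but the direction of the line changes each time a derivative is removed. This leads to one-dimensional weights of the form
$$
W_\alpha(t)=\max_{1\leq i\leq n}\frac{c_i}{(t+L_i)^\alpha},
$$
and we have to show that the Hardy inequality $(\alpha+\frac12)\|W_{\alpha+1}u\|_{L^2}\leq\|W_\alpha u'\|_{L^2}$, which is classical for $n=1$, holds for all $n$. The index realizing the maximum changes at different points in the two weights, so that one cannot simply split the interval. Instead, we join $u'$ to $u$ by fractional integration and differentiate the weighted norm with respect to the order. Differentiating a varying norm along a semigroup is a device familiar from the work of L. Gross \cite{gross}. In our case the derivative is a series of Hardy operators, and the error produced by a change of index has a sign, thanks to the classical bound for Euler means \cite{hardy}.

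The plan of the paper is the following. Section \ref{pre} collects notation and two elementary lemmas. Section \ref{oned} is devoted to the one-dimensional inequalities. In Section \ref{convex} we prove \eqref{problem} and \eqref{strong} and discuss their optimality, and in Subsection \ref{sub_eigen} we estimate the first eigenvalue. Appendix \ref{examples} lists some admissible symbols in dimension $N\geq3$. Appendix \ref{high} contains the counterexample to \eqref{strong}.

\section{Preliminaries and notation}\label{pre}

By a convex domain we mean a non-empty open convex set $\Omega\neq\mathbb R^N$, possibly unbounded. We write $\mathcal A(\Omega)$ for the set of non-constant affine functions which are positive on $\Omega$. A {\it symbol} of order $2m$, $m\geq1$, is a real homogeneous polynomial $H\geq0$ of degree $2m$ on $\mathbb R^N$. It is {\it elliptic} if it vanishes only at the origin.

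The Fourier transform is normalized so as to be unitary. Since $H$ is even, we have $Q_H(u)=Q_H({\rm Re}\,u)+Q_H({\rm Im}\,u)$. Thus the inequalities below are equivalent for real and for complex functions, and we take all functions to be real, except in Appendix \ref{high}.

We shall use that $A_m=\prod_{k=0}^{m-1}(k+\frac12)^2$ is the largest constant for which
\begin{equation}\label{birman}
\int_0^\infty|f^{(m)}|^2dt\geq A_m\int_0^\infty\frac{|f|^2}{t^{2m}}\,dt,\qquad\forall f\in C_c^\infty(0,\infty),
\end{equation}
see \cite{gesztesy,owen}.

The weight $V_H$ in \eqref{strong} makes sense for every symbol. It is lower semicontinuous, and it is finite because $|\nabla\ell|\,{\rm dist}(x,\partial\Omega)\leq\ell(x)$ for all $\ell\in\mathcal A(\Omega)$. Clearly
\begin{equation}\label{subadd}
V_{H_1}\leq V_{H_1+H_2}\leq V_{H_1}+V_{H_2}.
\end{equation}

Let $H$ be elliptic and let $F,F^*$ be as in \eqref{finsler}. We call $\nu\neq0$ a {\it direction of convexity} if there exists $z$ with $F^*(z)=1$ and $z\cdot\nu=F(\nu)$. Such directions exist, since the maximum defining $F^*$ is attained. If $F$ is convex, every $\nu\neq0$ is a direction of convexity.

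\begin{lem}\label{compare}
Let $H$ be an elliptic symbol of order $2m$ and let $\Omega$ be a convex domain. Then $d_H^{-2m}\leq V_H$. If $\ell\in\mathcal A(\Omega)$ and $\nabla\ell$ is a direction of convexity, then $H(\nabla\ell)\ell^{-2m}\leq d_H^{-2m}$. In particular, $V_H=d_H^{-2m}$ if $F$ is convex.
\end{lem}
\begin{proof}
Let $x\in\Omega$ and let $y\in\partial\Omega$ satisfy $F^*(x-y)=d_H(x)$. By convexity there exists $\ell\in\mathcal A(\Omega)$ with $\ell(y)=0$. Then $\ell(x)=\nabla\ell\cdot(x-y)\leq F(\nabla\ell)d_H(x)$, which is the first claim.

Assume now that $\ell\in\mathcal A(\Omega)$, $F^*(z)=1$ and $z\cdot\nabla\ell=F(\nabla\ell)$. The function $\ell$ vanishes at $x-\ell(x)z/F(\nabla\ell)$, so this point is not in $\Omega$. Hence $d_H(x)\leq\ell(x)/F(\nabla\ell)$.
\end{proof}

\begin{defn}
We denote by $\mathcal P_m(\mathbb R^N)$ the set of all finite sums of polynomials of the form $\prod_{j=1}^m(v_j\cdot\xi)^2$, with $v_1,\dots,v_m\in\mathbb R^N$.
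\end{defn}

\begin{lem}\label{binary}
Every symbol of order $2m$ on $\mathbb R^2$ belongs to $\mathcal P_m(\mathbb R^2)$.
\end{lem}
\begin{proof}
A non-zero real homogeneous polynomial in two variables is a constant multiple of a product of linear forms and positive definite quadratic forms. If it is non-negative, each linear factor has even multiplicity and the constant is positive. Thus it is a product of $m$ non-negative quadratic forms. We write each of them as a sum of squares of linear forms and expand the product.
\end{proof}

\section{Hardy inequalities with several poles}\label{oned}

In this section we prove the one-dimensional estimates on which the paper rests. In the first two subsections we fix $T>0$, positive numbers $c_1,\dots,c_n$ and numbers $0\leq L_1<\dots<L_n$, and we set
$$
W_\beta(t)=\max_{1\leq i\leq n}c_i(t+L_i)^{-\beta},\qquad t>0,\ \beta\geq0.
$$
Let $\beta>0$. If $i<k$, the quotient $(t+L_k)^{-\beta}/(t+L_i)^{-\beta}$ is strictly increasing in $t$. Hence, for all but finitely many $t$, the maximum is attained at exactly one index $i$, and we set $L_\beta(t)=L_i$. For the same reason, {\it $L_\beta$ is a non-decreasing step function of $t$.}

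\subsection{A family of Hardy operators}
For $L\geq0$ and $j=0,1,2,\dots$ we define
$$
M_{j,L}u(t)=\frac1{(t+L)^{j+1}}\int_0^t(s+L)^ju(s)\,ds.
$$
In the next lemma these operators are estimated together, with the pole chosen at each point according to the weight.

\begin{lem}\label{sum}
Let $\beta>0$, let $u\in C([0,T])$ vanish near $0$, and set $y_j(t)=M_{j,L_\beta(t)}u(t)$. Then, for every integer $J\geq0$,
\begin{equation}\label{sum_ineq}
\sum_{j=0}^J\int_0^TW_\beta^2\,u\,y_j\,dt\leq\sum_{j=0}^J\frac1{\beta+j+\frac12}\int_0^TW_\beta^2\,u^2dt.
\end{equation}
\end{lem}
\begin{proof}
We write $W=W_\beta$, $r(t)=t+L_\beta(t)$, $b_j=\beta+j+\frac12$ and
$$
E=rW^2\sum_{j=0}^Jy_j^2.
$$
On an interval where $L_\beta$ is constant, we have $rW'=-\beta W$ and $ry_j'=u-(j+1)y_j$. Therefore $(rW^2y_j^2)'=2W^2(uy_j-b_jy_j^2)$, and
\begin{equation}\label{local}
\sum_{j=0}^JW^2\Big(\frac{u^2}{b_j}-uy_j\Big)=\sum_{j=0}^J\frac{W^2}{b_j}(u-b_jy_j)^2+\frac12E'\geq\frac12E'.
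\end{equation}
The function $E$ is non-negative and vanishes near $0$. Thus \eqref{sum_ineq} follows by integrating \eqref{local}, provided that $E(t^+)\leq E(t^-)$ at each point $t$ where $L_\beta$ jumps.

Let $t$ be such a point, and let $L<\tilde L$ be the values of $L_\beta$ before and after $t$. We set $q=(t+L)/(t+\tilde L)\in(0,1)$ and
$$
x_j=\int_0^t\Big(\frac{s+L}{t+L}\Big)^ju(s)\,ds,\qquad\tilde x_k=\int_0^t\Big(\frac{s+\tilde L}{t+\tilde L}\Big)^ku(s)\,ds.
$$
Since $W$ is continuous,
$$
E(t^-)=\frac{W(t)^2}{t+L}\sum_{j=0}^Jx_j^2,\qquad E(t^+)=q\,\frac{W(t)^2}{t+L}\sum_{k=0}^J\tilde x_k^2.
$$
The identity $\frac{s+\tilde L}{t+\tilde L}=q\frac{s+L}{t+L}+1-q$ gives
$$
\tilde x_k=\sum_{j=0}^k\binom kjq^j(1-q)^{k-j}x_j,
$$
that is, the numbers $\tilde x_k$ are the Euler means of the numbers $x_j$. We estimate them as in \cite{hardy}. By Jensen's inequality and the formula $\sum_{k\geq j}\binom kj(1-q)^{k-j}=q^{-j-1}$,
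$$
\sum_{k=0}^J\tilde x_k^2\leq\sum_{j=0}^Jx_j^2q^j\sum_{k=j}^J\binom kj(1-q)^{k-j}\leq\frac1q\sum_{j=0}^Jx_j^2.
$$
Hence $E(t^+)\leq E(t^-)$.
\end{proof}

\subsection{Monotonicity along fractional integrals}
Let $f\in C^\infty(\mathbb R)$ vanish on $(-\infty,t_0]$ for some $t_0>0$. Its Riemann--Liouville integral of order $\theta\geq0$ can be written as
\begin{equation}\label{RL}
I^\theta f(t)=\frac1{\Gamma(\theta+1)}\int_0^t(t-s)^\theta f'(s)\,ds,\qquad t\geq0.
\end{equation}
This is a smooth function of $(\theta,t)$ which vanishes for $t\leq t_0$. Moreover, $I^0f=f$, $(I^1f)'=f$ and $I^{\varepsilon}I^\theta f=I^{\theta+\varepsilon}f$. We denote by $\gamma=-\Gamma'(1)$ the Euler constant.

\begin{lem}\label{generator}
Let $\theta\geq0$ and $u=I^\theta f$. For every $L\geq0$ and $t\in(0,T]$ we have
\begin{equation}\label{gen}
\partial_\theta I^\theta f(t)=\big(\gamma+\log(t+L)\big)u(t)+\sum_{j=0}^\infty\Big(M_{j,L}u(t)-\frac{u(t)}{j+1}\Big),
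\end{equation}
and the series converges uniformly in $t$.
\end{lem}
\begin{proof}
By differentiating $I^\varepsilon u$ at $\varepsilon=0$ in \eqref{RL}, we get
$$
\partial_\theta I^\theta f(t)=\gamma u(t)+\int_0^t\log(t-s)\,u'(s)\,ds.
$$
For $0<s<t$,
$$
\log(t-s)=\log(t+L)-\sum_{j=0}^\infty\frac1{j+1}\Big(\frac{s+L}{t+L}\Big)^{j+1},
$$
and the series can be integrated term by term against $u'$ by dominated convergence. An integration by parts gives
$$
-\frac1{j+1}\int_0^t\Big(\frac{s+L}{t+L}\Big)^{j+1}u'(s)\,ds=M_{j,L}u(t)-\frac{u(t)}{j+1}.
$$
This proves \eqref{gen}. The absolute value of the last expression is at most $\frac{T+L}{(j+1)(j+2)}\max_{[0,T]}|u'|$, whence the uniform convergence.
\end{proof}

The left-hand side of \eqref{gen} does not involve $L$, so we are free to choose a different $L$ at each point. This yields the main result of the section. For $n=1$ it reduces to Hardy's inequality for fractional integrals with power weights, cf. \cite[Chapter IX]{HLP}.

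\begin{thm}\label{monotone}
Let $\alpha\geq0$ and let $f$ be as above. Then the function
$$
\theta\longmapsto\Gamma\Big(\alpha+\theta+\frac12\Big)^2\int_0^TW_{\alpha+\theta}^2\,(I^\theta f)^2dt
$$
is non-increasing on $[0,\infty)$. In particular, for every $u\in C^\infty([0,T])$ vanishing near $0$,
\begin{equation}\label{one_sided}
\Big(\alpha+\frac12\Big)^2\int_0^TW_{\alpha+1}^2u^2dt\leq\int_0^TW_\alpha^2(u')^2dt.
\end{equation}
\end{thm}
\begin{proof}
The function $\Phi(\theta)=\int_0^TW_{\alpha+\theta}^2(I^\theta f)^2dt$ is continuous on $[0,\infty)$. We fix $\theta>0$ and set $\beta=\alpha+\theta$ and $u=I^\theta f$. The weight is locally Lipschitz with respect to its exponent, uniformly for $t\in[t_0,T]$. Moreover, for all but finitely many $t$,
$$
\partial_\beta W_\beta(t)=-\log\big(t+L_\beta(t)\big)W_\beta(t).
$$
Hence $\Phi$ is differentiable at $\theta$ and we may differentiate under the integral sign. We use \eqref{gen} with $L=L_\beta(t)$, which takes only finitely many values. The logarithms cancel and, in the notation of Lemma \ref{sum},
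$$
\frac12\Phi'(\theta)=\gamma\Phi(\theta)+\lim_{J\to\infty}\sum_{j=0}^J\int_0^TW_\beta^2\Big(uy_j-\frac{u^2}{j+1}\Big)dt.
$$
By Lemma \ref{sum} and the usual series for $\Gamma'/\Gamma$,
$$
\frac12\Phi'(\theta)\leq\bigg[\gamma+\sum_{j=0}^\infty\Big(\frac1{\beta+j+\frac12}-\frac1{j+1}\Big)\bigg]\Phi(\theta)=-\frac{\Gamma'(\beta+\frac12)}{\Gamma(\beta+\frac12)}\,\Phi(\theta).
$$
The monotonicity follows. To obtain \eqref{one_sided}, we take for $f$ a smooth extension of the derivative of the given function and compare $\theta=0$ with $\theta=1$.
\end{proof}

\subsection{Poles on both sides of the interval}
No condition at $T$ is required in \eqref{one_sided}. Therefore two inequalities of this kind can be glued together.

\begin{cor}\label{two_sided}
Let $I$ be an open interval, let $\ell_1,\dots,\ell_n$ be affine functions which are positive on $I$, and let $a_1,\dots,a_n\geq0$ and $\alpha\geq0$. Then, for all $u\in C_c^\infty(I)$,
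$$
\Big(\alpha+\frac12\Big)^2\int_I\Big(\max_i\frac{a_i|\ell_i'|}{\ell_i^{\alpha+1}}\Big)^2u^2dt\leq\int_I\Big(\max_i\frac{a_i}{\ell_i^\alpha}\Big)^2(u')^2dt.
$$
\end{cor}
\begin{proof}
After shrinking and translating $I$, we may assume that $I=(0,b)$ with $b<\infty$. Let $w_\pm$ be the maximum of $a_i|\ell_i'|\ell_i^{-\alpha-1}$ over the indices with $a_i>0$ and $\pm\ell_i'>0$, an empty maximum being zero. The function $w_+$ is non-increasing and $w_-$ is non-decreasing. Hence there exists $T\in[0,b]$ such that $\max\{w_+,w_-\}$ equals $w_+$ on $(0,T)$ and $w_-$ on $(T,b)$.

For the indices which define $w_+$ we can write $\ell_i(t)=\ell_i'\,(t+L_i)$ with $L_i\geq0$. If $c_i=a_i(\ell_i')^{-\alpha}$, then
$$
a_i\ell_i^{-\alpha}=c_i(t+L_i)^{-\alpha},\qquad a_i\ell_i'\,\ell_i^{-\alpha-1}=c_i(t+L_i)^{-\alpha-1}.
$$
Among indices with the same $L_i$ we keep one with the largest $c_i$. Then \eqref{one_sided} gives the required inequality with both integrals taken over $(0,T)$. By reflection it also holds over $(T,b)$, and we add the two estimates.
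\end{proof}

\section{Rellich inequalities on convex domains}\label{convex}

We now apply Corollary \ref{two_sided} once for each linear factor of the symbol.

\begin{thm}\label{main}
Let $\Omega$ be a convex domain in $\mathbb R^N$ and let $H$ be a symbol of order $2m$. Assume that $N=2$ or, more generally, that $H\in\mathcal P_m(\mathbb R^N)$. Then
$$
Q_H(u)\geq A_m\int_\Omega V_H\,u^2dx,\qquad\forall u\in C_c^\infty(\Omega).
$$
If in addition $H$ is elliptic, then
$$
Q_H(u)\geq A_m\int_\Omega\frac{u^2}{d_H^{2m}}\,dx,\qquad\forall u\in C_c^\infty(\Omega).
$$
\end{thm}
\begin{proof}
The second inequality follows from the first by Lemma \ref{compare}. In view of Lemma \ref{binary}, of \eqref{subadd} and of the linearity of $Q_H$ in $H$, it suffices to prove the first one for
$$
H(\xi)=\prod_{j=1}^m(v_j\cdot\xi)^2,\qquad v_1,\dots,v_m\neq0.
$$
In this case $Q_H(u)=\|\partial_{v_1}\cdots\partial_{v_m}u\|^2_{L^2(\Omega)}$, where $\partial_v=v\cdot\nabla$.

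We fix $\ell_1,\dots,\ell_n\in\mathcal A(\Omega)$ and define $w_0=1$ and
$$
w_k(x)=\max_{1\leq i\leq n}\frac{\prod_{j=1}^k|v_j\cdot\nabla\ell_i|}{\ell_i(x)^k},\qquad k=1,\dots,m.
$$
Let $0\leq k\leq m-1$. A line $t\mapsto x+tv_{k+1}$ which meets $\Omega$ does so in an open interval. On this interval, $\ell_i$ is a positive affine function of $t$ with derivative $v_{k+1}\cdot\nabla\ell_i$. We apply Corollary \ref{two_sided} with $\alpha=k$ and $a_i=\prod_{j=1}^k|v_j\cdot\nabla\ell_i|$, and we integrate over all such lines. This gives
\begin{equation}\label{step}
\Big(k+\frac12\Big)\|w_{k+1}\varphi\|_{L^2(\Omega)}\leq\|w_k\,\partial_{v_{k+1}}\varphi\|_{L^2(\Omega)},\qquad\forall\varphi\in C_c^\infty(\Omega).
\end{equation}
We use \eqref{step} with $\varphi=\partial_{v_{k+2}}\cdots\partial_{v_m}u$ for $k=0,\dots,m-1$, where $\varphi=u$ if $k=m-1$. By combining these $m$ inequalities, we obtain
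$$
A_m\int_\Omega\max_{1\leq i\leq n}\frac{H(\nabla\ell_i)}{\ell_i^{2m}}\,u^2dx=A_m\|w_mu\|_{L^2(\Omega)}^2\leq Q_H(u).
$$
Finally, we choose a sequence $(\ell_i)_{i\geq1}$ which is dense in $\mathcal A(\Omega)$. As $n\to\infty$, the maximum increases to $V_H$ at each point of $\Omega$, and we conclude by monotone convergence.
\end{proof}

\begin{rem}
By Fatou's lemma, both inequalities extend to $H^m_0(\Omega)$. For $N=m=2$, they show that the constant $9/16$ is admissible for every homogeneous clamped plate of convex shape, whatever its anisotropy. In particular, the whole range $\sigma>-1$ in \eqref{plate} is covered.
\end{rem}

Next we show that the constant cannot be increased.

\begin{thm}\label{sharp}
Let $\Omega$ be a convex domain in $\mathbb R^N$ and let $H$ be an elliptic symbol of order $2m$.
\begin{enumerate}[i)]
\item Inequality \eqref{strong} fails for some $u\in C_c^\infty(\Omega)$ if $A_m$ is replaced by a larger number.
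\item The same is true for \eqref{problem} if $F$ is convex, or if $\Omega$ is bounded and of class $C^1$.
\end{enumerate}
\end{thm}
\begin{proof}
Since convex functions are differentiable almost everywhere, there is a point of $\partial\Omega$ with a unique supporting hyperplane. In case ii) we can choose it so that its inner unit normal $\nu$ is a direction of convexity. Indeed, either all directions have this property, or all unit vectors occur as normals. We may assume that the point is the origin and that $\nu=e_N$. By the definition of $V_H$ in case i), and by Lemma \ref{compare} in case ii), the weight is at least $H(e_N)x_N^{-2m}$.

Assume that the inequality holds with a constant $C>0$. The sets $\lambda\Omega$ increase to the half-space $\{x_N>0\}$ as $\lambda\to\infty$. Hence, by scaling,
$$
Q_H(u)\geq C\,H(e_N)\int_{\{x_N>0\}}\frac{u^2}{x_N^{2m}}\,dx,\qquad\forall u\in C_c^\infty(\{x_N>0\}).
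$$
We take $u(x',x_N)=\varepsilon^{\frac{N-1}2}\chi(\varepsilon x')f(x_N)$, where $\chi\in C_c^\infty(\mathbb R^{N-1})$, $\|\chi\|_{L^2}=1$ and $f\in C_c^\infty(0,\infty)$. As $\varepsilon\to0$,
$$
Q_H(u)=\int_{\mathbb R^N}H(\varepsilon\xi',\xi_N)|\hat\chi(\xi')|^2|\hat f(\xi_N)|^2d\xi\longrightarrow H(e_N)\int_0^\infty|f^{(m)}|^2dt.
$$
Thus \eqref{birman} holds with the constant $C$, and $C\leq A_m$.
\end{proof}

\subsection{The first Dirichlet eigenvalue}\label{sub_eigen}
We denote by $\lambda_1(H,\Omega)$ the infimum of $Q_H(u)$ over all $u\in C_c^\infty(\Omega)$ with $\|u\|_{L^2(\Omega)}=1$, and by $\Lambda_m$ its value for $H=|\xi|^{2m}$ on the unit disk.

\begin{cor}\label{eigen}
Let $\Omega$ be a bounded convex domain in $\mathbb R^2$ and let $H$ be a symbol of order $2m$. Then
$$
A_m\inf_\Omega V_H\leq\lambda_1(H,\Omega)\leq16^m\Lambda_m\inf_\Omega V_H.
$$
\end{cor}
\begin{proof}
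The lower bound is contained in Theorem \ref{main}. Both $\lambda_1(H,\Omega)$ and $\inf_\Omega V_H$ are preserved by affine changes of variables, the symbol being transformed accordingly. By John's ellipsoid theorem, we may then assume that $B(0,1)\subseteq\Omega\subseteq B(0,2)$. Let $h=\max_{|\xi|=1}H(\xi)$. Clearly $\lambda_1(H,\Omega)\leq h\Lambda_m$. If $|\xi|=1$, the function $\ell(x)=2+\xi\cdot x$ belongs to $\mathcal A(\Omega)$ and is at most $4$ on $\Omega$. Hence $V_H\geq16^{-m}h$.
\end{proof}

\begin{rem}
No upper bound of this kind, uniform in $H$, holds with $d_H^{-2m}$ in place of $V_H$. Indeed, let $H=\xi_1^2\xi_2^2+\delta|\xi|^4$. Then $d_H^{-4}\leq4\delta\,{\rm dist}(\cdot,\partial\Omega)^{-4}$, while $\lambda_1(H,\Omega)$ stays away from zero as $\delta\to0$, by Corollary \ref{eigen} and \eqref{subadd}.
\end{rem}

\appendix

\section{Admissible symbols in higher dimension}\label{examples}

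We list a few symbols to which Theorem \ref{main} applies when $N\geq3$. The set $\mathcal P_m(\mathbb R^N)$ is a convex cone, invariant under linear changes of variables. The product of an element of $\mathcal P_k(\mathbb R^N)$ and an element of $\mathcal P_m(\mathbb R^N)$ belongs to $\mathcal P_{k+m}(\mathbb R^N)$. Thus these cones contain:
\begin{enumerate}[i)]
\item all products of non-negative quadratic forms, in particular $|\xi|^{2m}$, which gives back the theorem of \cite{owen};
\item all sums $\sum_{|\alpha|=m}a_\alpha\xi^{2\alpha}$ with $a_\alpha\geq0$;
\item all sums of symbols each of which depends on only two linear forms, by Lemma \ref{binary}.
\end{enumerate}
A fourth order elliptic symbol which is invariant under permutations and changes of sign of the coordinates is a positive multiple of
$$
H(\xi)=\sum_{i=1}^N\xi_i^4+2\sigma\sum_{i<j}\xi_i^2\xi_j^2.
$$
Evaluation at $(1,\dots,1)$ gives $\sigma>-\frac1{N-1}$. All these symbols belong to $\mathcal P_2(\mathbb R^N)$, because
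$$
H(\xi)=\frac1{N-1}\sum_{i<j}(\xi_i-\xi_j)^2(\xi_i+\xi_j)^2+2\Big(\sigma+\frac1{N-1}\Big)\sum_{i<j}\xi_i^2\xi_j^2.
$$

\section{A counterexample in high dimension}\label{high}

We prove here that \eqref{strong} does not extend to all symbols in all dimensions. The construction exploits the fact that the mean value of a convex function along a solution of the free Schr\"odinger equation need not be convex in time. Functions are now complex-valued.

\begin{thm}\label{counter}
For every $\varepsilon>0$ there exist $N$, an elliptic symbol $H$ of order four on $\mathbb R^N$, a bounded convex domain $\Omega\subset\mathbb R^N$ and $u\in C_c^\infty(\Omega)$ such that
$$
Q_H(u)<\varepsilon\int_\Omega V_H|u|^2dx.
$$
\end{thm}
\begin{proof}
Let $g\in C^\infty(\mathbb R)$ be convex, with $g''\not\equiv0$ supported in $[-1,1]$. For $x\in\mathbb R^n$ we set $G(x)=\sum_{i=1}^ng(x_i)$, and we define
$$
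\Omega_n=\{(x,y,t,z)\in\mathbb R^{n+3}:y>G(x)\}.
$$
Let $H_n$ be the symbol of $(\Delta_x+\partial_t\partial_z)^2$. It is enough to prove the inequality for $H_n$ and $\Omega_n$, for some $n$. Indeed, we can then add to $H_n$ a small multiple of the symbol of the bilaplacian of $\mathbb R^{n+3}$, and intersect $\Omega_n$ with a large ball. Neither operation decreases the weight.

We assume by contradiction that $Q_{H_n}(u)\geq\varepsilon\int V_{H_n}|u|^2$ for all $n$ and all $u\in C_c^\infty(\Omega_n)$. We set $S=y-G(x)$. By using the tangent hyperplane to the graph of $G$ at $x$, we find that $V_{H_n}\geq|\nabla G|^4S^{-4}$. We take $u=R^{-1/2}e^{iz}\chi(z/R)U(x,y,t)$, with a non-zero $\chi\in C_c^\infty(\mathbb R)$, and let $R\to\infty$. It follows that
\begin{equation}\label{schr}
\int|iU_t+\Delta_xU|^2\geq\varepsilon\int\frac{|\nabla G|^4}{S^4}|U|^2,\qquad\forall U\in C_c^\infty(\{S>0\}).
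\end{equation}

{\it Step 1: the limit $n\to\infty$.} Let $\psi_0\in C_c^\infty(\mathbb R)$ be real, with $\|\psi_0\|_{L^2}=1$ and $\psi_0=c\cosh$ on $[-1,1]$ for some $c>0$. Let $\psi(t,\cdot)$ be the Schwartz solution of $i\psi_t+\psi''=0$ with initial datum $\psi_0$. We define
$$
a(t)=\int_{\mathbb R}(g')^2|\psi|^2,\qquad b(t)=2\int_{\mathbb R}g'\,{\rm Im}(\bar\psi\psi').
$$
These functions are smooth, $a_0:=a(0)>0$ and $b(0)=0$. Moreover,
$$
b'(0)=2\int_{\mathbb R}g'(\psi_0\psi_0'''-\psi_0'\psi_0'')=-2\int_{\mathbb R}g''\big(\psi_0\psi_0''-(\psi_0')^2\big)=-2B_0,
$$
where $B_0=c^2\int g''>0$. An integration by parts also gives $\int(g''\psi+2g'\psi')\bar\psi=ib(t)$.

Let $\Psi(t,x)=\prod_{i=1}^n\psi(t,x_i)$. For $\varphi\in L^2(\mathbb R)$, we denote by $\Psi_i[\varphi]$ the product obtained from $\Psi$ by replacing its $i$-th factor by $\varphi(x_i)$. If $\varphi$ is orthogonal to $\psi(t,\cdot)$, these $n$ functions are mutually orthogonal. Hence, for arbitrary $\varphi$,
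$$
\Big\|\sum_{i=1}^n\Psi_i[\varphi]-n\Big(\int_{\mathbb R}\varphi\bar\psi\Big)\Psi\Big\|_{L^2(\mathbb R^n)}\leq\sqrt n\,\|\varphi\|_{L^2(\mathbb R)}.
$$
We apply this to $\varphi=(g')^2\psi$ and to $\varphi=g''\psi+2g'\psi'$. Since $g'$ and $g''$ are bounded, we obtain
\begin{equation}\label{lln}
|\nabla G|^2\Psi=na(t)\Psi+O(\sqrt n),\qquad(\Delta G)\Psi+2\nabla G\cdot\nabla\Psi=inb(t)\Psi+O(\sqrt n)
\end{equation}
in $L^2(\mathbb R^n)$, uniformly in $t$.

Let $h=h(r,s)$ belong to $C_c^\infty((0,\infty)\times\mathbb R)$, and set
$$
U(x,y,t)=\Psi(t,x)f(S,t),\qquad f(S,t)=h(n^{-1/3}S,n^{1/3}t).
$$
By a cut-off in $x$, inequality \eqref{schr} applies to $U$. We have
$$
iU_t+\Delta_xU=i\Psi f_t+|\nabla G|^2\Psi f_{SS}-\big((\Delta G)\Psi+2\nabla G\cdot\nabla\Psi\big)f_S.
$$
The change of variables $(x,y,t)\mapsto(x,r,s)$ has Jacobian one. By \eqref{lln},
$$
n^{-1/3}(iU_t+\Delta_xU)=\Psi\Big(ih_s+a(n^{-1/3}s)h_{rr}-in^{1/3}b(n^{-1/3}s)h_r\Big)+O(n^{-1/6})
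$$
in $L^2$. Furthermore, $\int|\nabla G|^4|\Psi|^2dx\geq n^2a(t)^2$ by the Cauchy--Schwarz inequality. We divide \eqref{schr} by $n^{2/3}$ and let $n\to\infty$. This gives
$$
\int|ih_s+a_0h_{rr}+2iB_0s\,h_r|^2dr\,ds\geq\varepsilon a_0^2\int\frac{|h|^2}{r^4}\,dr\,ds.
$$
By writing $h(r,s)=w(r-B_0s^2,s)$, we get
\begin{equation}\label{parabola}
\int|iw_s+a_0w_{\eta\eta}|^2d\eta\,ds\geq\varepsilon a_0^2\int\frac{|w|^2}{(\eta+Bs^2)^4}\,d\eta\,ds
\end{equation}
for $B=B_0$ and all $w\in C_c^\infty(\{\eta+Bs^2>0\})$. The scaling $(\eta,s)\mapsto(\lambda\eta,\lambda^2s)$ shows that \eqref{parabola} holds for all $B>0$.

{\it Step 2: failure of \eqref{parabola}.} Let $\phi\in C_c^\infty(2,3)$ satisfy $\|\phi\|_{L^2}=1$, and let
$$
w_0(\eta,s)=\frac1{\sqrt{4\pi ia_0s}}\int_2^3e^{\frac{i(\eta-\eta')^2}{4a_0s}}\phi(\eta')\,d\eta'
$$
be the solution of $iw_s+a_0w_{\eta\eta}=0$ with initial datum $\phi$. The function $\partial_\eta w_0$ is given by the same formula with $\phi'$ in place of $\phi$. Two integrations by parts in $\eta'$ yield
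\begin{equation}\label{tail}
|w_0(\eta,s)|+|\partial_\eta w_0(\eta,s)|\leq C\frac{|s|^{3/2}}{(2-\eta)^2},\qquad\eta\leq1.
\end{equation}
Here and below, $C$ denotes constants independent of $B$. Let $\vartheta\in C^\infty(\mathbb R)$ be equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$, and let $\chi\in C_c^\infty(\mathbb R)$ be equal to $1$ on $[-1,1]$. For $B\geq1$ we set
$$
w(\eta,s)=w_0(\eta,s)\,\vartheta(\eta+Bs^2)\,\chi(s/B).
$$
This function and its derivatives decay rapidly as $\eta\to+\infty$, so \eqref{parabola} applies to it. We have
$$
iw_s+a_0w_{\eta\eta}=\chi\big[(2iBs\,\vartheta'+a_0\vartheta'')w_0+2a_0\vartheta'\partial_\eta w_0\big]+iB^{-1}\chi'\vartheta w_0.
$$
The squared $L^2$ norm of the last term is at most $C/B$. The expression in square brackets is supported where $\frac12\leq\eta+Bs^2\leq1$, and there $2-\eta\geq1+Bs^2$. By \eqref{tail}, its squared norm is at most
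$$
C\int_{\mathbb R}\frac{(1+B|s|)^2|s|^3}{(1+Bs^2)^4}\,ds\leq\frac CB.
$$
On the other hand, for $2\leq\eta\leq3$ and $|s|\leq B^{-1/2}$ we have $w=w_0$ and $\eta+Bs^2\leq4$. Since $\int_2^3|w_0(\eta,s)|^2d\eta\to1$ as $s\to0$, the right-hand side of \eqref{parabola} is at least $4^{-4}\varepsilon a_0^2B^{-1/2}$ for large $B$. We reach a contradiction by letting $B\to\infty$.
\end{proof}

\begin{rem}
Theorem \ref{counter} concerns the weight $V_H$. It does not disprove \eqref{problem}, because for the symbols used above $F$ is not convex and $d_H^{-4}$ may be much smaller than $V_H$.
\end{rem}

\end{document}
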